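\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Id}{\mathbb{I}}

\title{The Capacity of Classical-Quantum Channels\\ with a Power-Constrained Jammer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the arbitrarily varying channel with classical input and quantum output when both the sender and the jammer obey cost constraints and no randomness is shared. In the first of two settings, the jammer's input is quantum and may be entangled across channel uses. We derive upper and lower bounds that coincide except at one critical value of the jammer's budget. The resulting single-letter formula is the quantum counterpart of the Csisz\'ar--Narayan theorem. In the second setting the jammer is classical. When the output is classical too, we obtain polynomial-time capacity-achieving codes for every finite constrained arbitrarily varying channel, again away from the critical budget. Both results rest on a two-stage scheme in which a key is \emph{superimposed} on the data and is authenticated by the data symbols themselves.
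\end{abstract}

\section{Introduction}

A jammer knows the code in use and can spend its energy wherever that code is weakest. What keeps communication possible is usually that this energy is limited. The natural model is therefore the arbitrarily varying channel (AVC)~\cite{BBT} with a constraint on the jammer. This paper determines its capacity when the receiver is quantum.

For classical channels without constraints, Ahlswede~\cite{A78} showed that the capacity is either zero or equal to the capacity with shared randomness. His code sends a short key in a preamble and then uses it to protect the data. Under a constraint this argument fails, since even a weak jammer can afford to destroy a short preamble. Csisz\'ar and Narayan~\cite{CN} solved the constrained problem by a different method, and found that the capacity can lie strictly between those two values. Their decoder lists the codewords compatible with the output and then compares them in pairs on that same output. It takes exponential time. Efficient capacity-achieving codes were later found for additive errors by Guruswami and Smith~\cite{GS}, and for a class of channels satisfying a strengthened nonsymmetrizability condition by Dey \emph{et al.}~\cite{DJLSZ}.

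For quantum outputs, Ahlswede and Blinovsky~\cite{AB} found the unconstrained capacity, and Boche \emph{et al.}~\cite{BDNW} extended Ahlswede's dichotomy to quantum jammers. Both works use a preamble. The Csisz\'ar--Narayan decoder does not carry over, because a measurement that tests one candidate can destroy the evidence for another. A recent survey~\cite{CDS} records that, for general classical-quantum AVCs, only shared randomness and two-part codewords are known to achieve capacity. To our knowledge the constrained problem has remained open.

Our scheme resembles the two-stage approach of Khalil, Koyluoglu, El Gamal and Youssef~\cite{KKEY} to delay-limited secrecy. There, a key protects the data against the worst channel realization. The key itself is spread over many realizations and superimposed on the data, and the data doubles as the signal that protects the key. We adopt the idea of superimposing the key on the data. Our key selects an interleaver for a concatenated code and occupies no channel uses of its own. To identify it, the receiver holds a duel between each pair of candidate keys. It decodes a few crossing blocks, one for each candidate, and measures the symbol at which they cross. The data thus serves as a pilot signal covering the whole transmission, which the jammer cannot afford to imitate. The duels consume only $o(n)$ outputs, and the rest are intact when the data is decoded.

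Several ingredients are borrowed. The form of the capacity formula, the symmetrizing attack and the use of pairwise comparisons come from~\cite{CN}. Interleaving under a short key appears in~\cite{Smith,GS,DJLSZ}. We also use the operator Chernoff method~\cite{AW} and a constrained de Finetti argument~\cite{CKR,LW}. The new step is to carry out the pairwise comparisons locally, before any collective decoding.

Section~II describes the model. Section~III treats the general quantum jammer. Section~IV specializes to classical jammers and works out an example, and Section~V concludes.

\section{System Model}

In each channel use the sender (Alice) chooses a letter $x$ from a finite set $\Xc$, and the jammer supplies a quantum system $\Jc$ of finite dimension $d$. The receiver (Bob) obtains a finite-dimensional system $\Yc$ through a quantum channel $W_x$ from $\Jc$ to $\Yc$. If Alice sends $x^n$ and the jammer supplies a state $\sigma$ on $\Jc^{\otimes n}$, then Bob receives
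\[
(W_{x_1}\otimes\cdots\otimes W_{x_n})(\sigma).
\]
Alice has a cost function $g\ge0$ with minimum $0$ and a budget $\Gamma>0$. Every sequence she sends must satisfy $\sum_i g(x_i)\le n\Gamma$. The jammer has a cost observable $H\ge0$ on $\Jc$ with smallest eigenvalue $0$ and a budget $\Lambda>0$. Let $\Ac_n$ be the span of the eigenvectors of $\sum_iH_i$ with eigenvalue at most $n\Lambda$. The state $\sigma$ is \emph{admissible} if it is supported on $\Ac_n$. It may depend on the code, but not on the transmitted sequence.

\begin{definition}
A code consists of an encoder, which maps each of $M$ messages to a possibly random sequence, and a measurement on $\Yc^{\otimes n}$ that outputs a message. Its \emph{average error} is the supremum, over admissible $\sigma$, of the error probability for a uniform message. Its \emph{maximal error} is the supremum of the error probability over admissible $\sigma$ and over messages. A rate $R$ is achievable if there are codes with $M\ge2^{nR}$ for all large $n$ and with error tending to zero. The capacity $C$ is the supremum of the achievable rates.
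\end{definition}

Our results hold under each of three conventions: deterministic encoders with average error, stochastic encoders with average error, and stochastic encoders with maximal error. In the last case the jammer may know the message. Alice and Bob never share randomness.

\begin{definition}
A \emph{symmetrizer} is a family of states $(\sigma_x)_{x\in\Xc}$ on $\Jc$ with $W_x(\sigma_{x'})=W_{x'}(\sigma_x)$ for all $x,x'$. For a distribution $P$ on $\Xc$, the \emph{symmetrization cost} is
\[
\Lambda_0(P)=\min_{\text{symmetrizers}}\ \sum_xP(x)\tr\sigma_xH,
\]
with $\Lambda_0\equiv\infty$ if there is no symmetrizer.
\end{definition}

When it is finite, $\Lambda_0$ is concave and continuous, being a minimum of linear functions over a compact set.

We close with some notation. Logarithms are to base 2, $S(\cdot)$ is the von Neumann entropy, and $W^\dagger$ is the adjoint of $W$. We write $g(P)=\sum_xP(x)g(x)$ and
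\[
\chi(P,\xi)=S\Big(\sum_xP(x)W_x(\xi)\Big)-\sum_xP(x)S(W_x(\xi)),
\qquad
I(P)=\min_{\xi:\ \tr\xi H\le\Lambda}\chi(P,\xi).
\]
The function $I$ is continuous.

\section{Quantum Jammer}

We begin with an upper bound, obtained by adapting the two attacks of~\cite{CN}.

\begin{theorem}\label{thm:upper}
If $R>0$ is achievable with stochastic encoders and average error, then $R\le I(P)$ for some $P$ with $g(P)\le\Gamma$ and $\Lambda_0(P)\ge\Lambda$.
\end{theorem}

\begin{IEEEproof}
Take codes with vanishing error and a uniform message $w$. Along a subsequence, the law of the type of the transmitted sequence converges weakly. Let $P$ be in the support of the limit, so that $g(P)\le\Gamma$. Fix $\delta>0$ and condition on the event that the type is within $\delta$ of $P$. Its probability is bounded away from zero. Hence the conditional error is $o(1)$ uniformly over admissible states, and each message has conditional probability $O(1/M)$.

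Fix any $\Lambda'<\Lambda$. By Hoeffding's inequality, a product state of mean cost at most $n\Lambda'$ has weight $1-o(1)$ on $\Ac_n$, so it is within trace distance $o(1)$ of an admissible state. The conditional error is therefore also $o(1)$ against mixtures of such product states.

Suppose that $\Lambda_0(P)<\Lambda$, and take a symmetrizer attaining $\Lambda_0(P)$. The jammer draws an independent copy $(w',x'^n)$ from the conditional law and sends $\bigotimes_i\sigma_{x'_i}$. For small $\delta$ this is a mixture of the above kind. The output $\bigotimes_iW_{x_i}(\sigma_{x'_i})$ is unchanged when $(w,x^n)$ and $(w',x'^n)$ are exchanged. Bob thus outputs $w$ and $w'$ with equal probability, and succeeds with probability at most $1/2+O(1/M)$. This contradiction shows that $\Lambda_0(P)\ge\Lambda$.

Next let the jammer send $\xi^{\otimes n}$ with $\tr\xi H<\Lambda$. Fano's inequality, the Holevo bound and the concavity of $\chi$ in its first argument give $R\le\chi(\bar P_n,\xi)+o(1)$, where $\bar P_n$ is the conditional mean type. Letting $\delta\to0$ yields $R\le\chi(P,\xi)$. Since $\Lambda>0$, such states $\xi$ are dense among those with $\tr\xi H\le\Lambda$. Hence $R\le I(P)$.
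\end{IEEEproof}

The lower bound needs two lemmas. The first supplies the observables used in the duels.

\begin{lemma}\label{lem:duel}
Let $P$ have full support and $\Lambda_0(P)>\Lambda$. There are Hermitian operators $F_{x,x'}=-F_{x',x}$ on $\Yc$ of norm at most $1$, a number $\mu\ge0$ and real numbers $v(x')$ such that
\begin{equation}\label{eq:dual}
G_{x'}:=\sum_xP(x)W_x^\dagger(F_{x,x'})\ \ge\ v(x')\Id-\mu H\quad\text{for all }x',
\end{equation}
and $\gamma:=\bar v-\mu\Lambda>0$, where $\bar v=\sum_xP(x)v(x)$.
\end{lemma}

\begin{IEEEproof}
The families $(\sigma_x)$ with $\sum_xP(x)\tr\sigma_xH\le\Lambda$ form a compact convex set $\mathcal S$. The linear map
\[
(\sigma_x)\mapsto\big(W_x(\sigma_{x'})-W_{x'}(\sigma_x)\big)_{x,x'}
\]
sends $\mathcal S$ to a compact convex set of antisymmetric arrays of Hermitian operators. By hypothesis this set does not contain $0$. Some antisymmetric Hermitian array therefore has positive inner product with all its points. Write this array as $P(x)P(x')F_{x,x'}$, scaled so that $\|F_{x,x'}\|\le1$. By antisymmetry, the inner product equals $2\sum_{x'}P(x')\tr\sigma_{x'}G_{x'}$, so this sum has a positive minimum on $\mathcal S$.

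The constraint defining $\mathcal S$ is strictly feasible because $\Lambda>0$. Lagrange duality gives $\mu\ge0$ with $\sum_{x'}P(x')\lambda_{\min}(G_{x'}+\mu H)-\mu\Lambda>0$. Take $v(x')=\lambda_{\min}(G_{x'}+\mu H)$.
\end{IEEEproof}

The second lemma will show that one jamming state can defeat only a bounded number of keys.

\begin{lemma}\label{lem:few}
Let $\pi_1,\dots,\pi_K$ be random variables. Let $Y_k\ge0$ be operators on a space of dimension $D$, with $Y_k$ determined by $\pi_1,\dots,\pi_k$ and
\[
\E[Y_k\mid\pi_1,\dots,\pi_{k-1}]\le\nu\Id,\qquad 0<K^2\nu<1.
\]
For any $L>0$, the following holds with probability at least $1-eD(K^2\nu)^L$. All operators $\Phi_k$ with $0\le\Phi_k\le\Id$ and $\Phi_k\le Y_k+\Id/K$ satisfy
\[
\frac1K\sum_k\Phi_k\le\frac{2L+4}{K}\,\Id .
\]
\end{lemma}

\begin{IEEEproof}
Let $Z_k$ be the spectral projector of $Y_k$ for eigenvalues above $1/K$, so that $Z_k\le KY_k$. Define $s>0$ by $e^s=1/(K^2\nu)$. Since $e^{sZ_k}\le\Id+e^sZ_k$, its conditional expectation is at most $(1+1/K)\Id$. Applying the Golden--Thompson inequality $K$ times gives $\E\tr\exp(s\sum_kZ_k)\le eD$. By Markov's inequality, $\sum_kZ_k\le L\Id$ except with probability $eDe^{-sL}$. Finally, with $Z_k^\perp=\Id-Z_k$,
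\[
\Phi_k\le2Z_k\Phi_kZ_k+2Z_k^\perp\Phi_kZ_k^\perp\le2Z_k+(4/K)\Id .
\]
Averaging over $k$ proves the claim.
\end{IEEEproof}

We also use two known coding results.
\begin{itemize}
\item[(F1)] Consider any family of classical-quantum channels with a common finite input alphabet and a common finite-dimensional output. Every rate below $\max_p\inf_V\chi(p,V)$, where $V$ ranges over the family and $\chi$ is the Holevo information, is achieved by codes whose maximal error on $V^{\otimes t}$ tends to zero uniformly in $V$~\cite{BB}.
\item[(F2)] For each $\delta>0$ there is $\eta_0>0$ with the following property. For all large lengths there are binary codes of rate at least $1-\delta$ that can be constructed, encoded, and decoded from a fraction $\eta_0$ of errors in polynomial time~\cite{Forney,GI}.
\end{itemize}

We now state the main achievability result. Alice picks a key at random and conveys it only through the arrangement of her data. Bob first identifies the key from a small sample of outputs and then decodes the data.

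\begin{theorem}\label{thm:lower}
Let $g(P)\le\Gamma$, $\Lambda_0(P)>\Lambda$ and $0<R<I(P)$. For all large $n$ there is a code of rate at least $R$ and maximal error $O(n^{-1/6})$. The encoder's only randomness is a uniform key of $O(\log n)$ bits, which the decoder also recovers. Encoding and decoding use polynomial-time classical computation and measurements from a fixed finite collection, each acting on a bounded number of outputs. The code can be generated in randomized polynomial time with success probability $1-o(1)$.
\end{theorem}

\begin{IEEEproof}
By continuity, and since $\Gamma>0$, we may assume that $P$ has positive rational entries. Fix $F,\mu,v,\gamma$ as in Lemma~\ref{lem:duel}, and let $v_*=\max_x|v(x)|$. Let $I_\delta$ be the minimum of $\chi(P,\xi)$ subject to $\tr\xi H\le\Lambda+\delta$. By compactness, $I_\delta\to I(P)$ as $\delta\to0$. Fix $\delta\in(0,1)$ with $(1-\delta)(I_\delta-2\delta)>R$, and then $\eta>0$ with
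\begin{equation}\label{eq:eta}
3\eta\le\eta_0,\qquad 6\eta(1+v_*)\le\gamma/8 .
\end{equation}
Below, $c_0,c_1>0$ denote constants independent of $n$.

\textbf{Inner Code:} A \emph{cell} is a group of $a$ positions carrying a word of type $P$. Consider the channel that takes such a word $u$, produces $\bigotimes_iW_{u_i}(\xi)$, and deletes one uniformly chosen output while revealing its index. For uniform $u$, its Holevo information is at least
\begin{equation}\label{eq:cell}
a\chi(P,\xi)-|\Xc|\log(a+1)-2\log\dim\Yc .
\end{equation}
To see this, let $\bar\rho$ be the average output before deletion, and let $\omega=\sum_xP(x)W_x(\xi)$. Every one-site marginal of $\bar\rho$ is $\omega$, so $S(\bar\rho)=aS(\omega)-D(\bar\rho\|\omega^{\otimes a})$. By data processing, the divergence is at most that of the uniform law on the type class from $P^{a}$, which is at most $|\Xc|\log(a+1)$. Deleting one output costs at most $2\log\dim\Yc$.

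Choose $a$ so that \eqref{eq:cell} is at least $a(I_\delta-\delta)$ for all $\xi$ with $\tr\xi H\le\Lambda+\delta$. By (F1) there is a code on $t$ cells with $2^\kappa$ codewords, where $\kappa\ge ta(I_\delta-2\delta)$, whose maximal error is at most $\eta$ for all these $\xi$. A \emph{block} is a group of $t$ cells, and its length $\ell=ta$ is a constant.

To \emph{read} a block, Bob \emph{spares} one uniformly chosen position in each cell and applies the inner decoder to the other positions. He obtains an inner codeword, and hence an estimate of all $\ell$ inputs. The spared outputs are left untouched.

The strict hypotheses of the theorem survive a small increase of $\Lambda$. We may therefore fill the last $n\bmod\ell$ positions with a letter of cost zero, ignore them, and assume that $n=m\ell$.

\textbf{Codebook Generation and Encoding:} Interleaving $\kappa$ binary codes from (F2) gives an outer code of length $m$ over $\{0,1\}^\kappa$ that corrects $3\eta m$ symbol errors. Concatenation with the inner code maps each message $w$ to a sequence $u(w)\in\Xc^n$ of type $P$. The rate exceeds $R$ and the input constraint holds. Put
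\[
K=\lceil n^{1/6}\rceil,\qquad r=\lceil\log^2n\rceil .
\]
Draw independent uniform permutations $\pi_1,\dots,\pi_K$ of the $n$ positions and publish them. The images of the blocks under $\pi_k$ are called $k$-blocks. To send $w$, Alice picks a uniform key $k$ and transmits the sequence $x^n$ given by $x_{\pi_k(j)}=u_j(w)$.

\textbf{Decoding:} Bob performs three steps.
\begin{enumerate}
\item For each unordered pair $\{k,k'\}$ he draws $r$ independent uniform \emph{test positions}. A test at position $i$ uses the $k$-block and the $k'$-block containing $i$. He aborts if the two blocks of some test share a second position, or if blocks of different tests intersect.
\item In each test he reads both blocks, choosing $i$ as the spared position of its cell. This gives estimates $\hat x_i^k$ and $\hat x_i^{k'}$. He then measures $F_{\hat x_i^k,\hat x_i^{k'}}$ on output $i$ and calls the outcome $f_i^{k,k'}=-f_i^{k',k}$. Key $k$ is \emph{balanced} in this duel if the mean of $v(\hat x_i^k)$ over the $r$ tests is at least $\bar v-\gamma/4$. Key $k$ \emph{beats} $k'$ if $k$ is balanced and either $k'$ is not balanced or $\sum_if_i^{k,k'}>0$.
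\item Two keys cannot beat each other, so at most one key beats all others. If there is none, Bob declares an error. Otherwise he reads each block of the winner that is disjoint from all tested blocks, fills in the remaining blocks arbitrarily, and runs the outer decoder.
\end{enumerate}

For any permutations, blocks of two given tests intersect with probability at most $4\ell^2/n$. Averaged over the permutations, the two blocks of one test share a second position with probability at most $\ell^2/(n-1)$. The mean abort probability is thus $O(K^4r^2/n)=o(1/K)$. By Markov's inequality, with probability $1-o(1)$ over the permutations,
\begin{equation}\label{eq:abort}
\Pr(\text{abort})\le1/K .
\end{equation}
The abort event does not depend on the message, the key or the jammer.

\textbf{Two Auxiliary Experiments:} Fix the message $w$ and the true key $k$. Bob does not perform the following experiments, but his tests will turn out to be random samples from them.

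In the first, all $k$-blocks are read. The experiment \emph{fails} if more than $2\eta m$ of them are read wrongly.

In the second, for some $k'\ne k$, all $k'$-blocks are read. At each of the $N=n/a$ spared positions, the observable $F_{x_i,\hat x_i^{k'}}$ is then measured, where $x_i$ is the \emph{true} input. Call the outcome $f_i$. The experiment \emph{fails} if
\begin{equation}\label{eq:fail}
\frac1N\sum_{i\text{ spared}}\big(f_i-v(\hat x_i^{k'})\big)<-\mu\Lambda-\gamma/8 .
\end{equation}

The failure probabilities are linear in the admissible state $\sigma$. Write them as $\tr\sigma A_k$ and $\tr\sigma B_{k,k'}$, where $A_k$ and $B_{k,k'}$ are operators on $\Ac_n$ between $0$ and $\Id$. We claim that, for large $n$ and every fixed $\pi_{k'}$,
\begin{equation}\label{eq:mean}
\E_{\pi_k}A_k\le2^{-c_0n}\Id,\qquad\E_{\pi_k}B_{k,k'}\le2^{-c_0n}\Id .
\end{equation}

Consider $A_k$ first. Averaging over $\pi_k$ amounts to using the identity permutation and replacing $\sigma$ by its symmetrization $\bar\sigma$, which is admissible. Let $T$ be the failure operator on $\Jc^{\otimes n}$ for the identity permutation, and let $\Pi$ project onto $\Ac_n$. The state $\bar\sigma$ has a purification $\psi$ in the symmetric subspace of $(\Jc\otimes\Jc)^{\otimes n}$, whose dimension is $\Delta\le(n+1)^{d^2}$. We have $\Pi\psi=\psi$ and
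\[
\psi=\Delta\int\langle\phi^{\otimes n},\psi\rangle\,\phi^{\otimes n}\,d\phi ,
\]
where $\phi$ is a uniformly random unit vector in $\Jc\otimes\Jc$. Applying the triangle inequality to $T^{1/2}\psi$ gives
\[
\tr\bar\sigma T\le\Delta^2\sup_\xi\ \tr(\Pi\xi^{\otimes n})\,\tr(T\xi^{\otimes n}).
\]
If $\tr\xi H>\Lambda+\delta$, the first trace is exponentially small by Hoeffding's inequality. Otherwise the blocks are read wrongly independently, each with probability at most $\eta$, and the second trace is at most $e^{-2\eta^2m}$. This proves the first bound in \eqref{eq:mean}.

Now consider $B_{k,k'}$. For uniform $\pi_k$, the sequence $x^n$ is uniform on the type class of $P$. At the cost of a factor $(n+1)^{|\Xc|}$, we may take it to be i.i.d.\ with law $P$. For $0<\theta\le1$, the inequality $e^{-y}\le1-y+y^2$ on $[-1,1]$ and \eqref{eq:dual} give
\[
0\le\sum_xP(x)W_x^\dagger\big(e^{-\theta F_{x,x'}}\big)\le(1+\theta^2)\Id-\theta G_{x'}
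\le\exp\big((\theta^2-\theta v(x'))\Id+\theta\mu H\big).
\]
Condition on the set $\mathcal I$ of spared positions. The estimates $\hat x_i^{k'}$ come from a measurement outside $\mathcal I$, and the inputs on $\mathcal I$ are independent of those outside. For each outcome of that measurement, take the tensor product of the last inequality over $i\in\mathcal I$, with $x'=\hat x_i^{k'}$. Summing over the outcomes gives
\[
\E\Big[\exp\Big(-\theta\sum_{i\in\mathcal I}\big(f_i-v(\hat x_i^{k'})\big)\Big)\,\Big|\,\mathcal I\Big]
\le e^{\theta^2N}\,\tr\Big[\sigma\exp\Big(\theta\mu\sum_{i\in\mathcal I}H_i\Big)\Big].
\]
The set $\mathcal I$ contains one independent uniform position from each cell, and the total cost on $\Ac_n$ is at most $aN\Lambda$. Hoeffding's lemma, applied in a product eigenbasis of $H$, bounds the average of the last trace over $\mathcal I$ by $\exp(\theta\mu N\Lambda+\theta^2\mu^2\|H\|^2N/8)$. The event \eqref{eq:fail} therefore has probability at most
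\[
(n+1)^{|\Xc|}\exp\big(-N[\theta\gamma/8-\theta^2(1+\mu^2\|H\|^2/8)]\big).
\]
A small fixed $\theta$ gives the second bound in \eqref{eq:mean}.

\textbf{Error Analysis for a Fixed Key:} Fix the permutations, $w$, $k$ and an admissible $\sigma$. Let $E_{k,k'}$ be the event that there is no abort and $k$ does not beat $k'$. Let $E_{k,0}$ be the event that there is no abort, $k$ wins, and the decoded message is wrong. We show that
\begin{align}
\Pr(E_{k,0})&\le\tr\sigma A_k,\label{eq:E0}\\
\Pr(E_{k,k'})&\le\tr\sigma A_k+\tr\sigma B_{k,k'}+3e^{-c_1r}.\label{eq:E1}
\end{align}
We repeatedly use the fact that the joint law of measurements on some systems is unaffected by measurements on other systems.

The tests occupy at most $K^2r\ell\le\eta m$ positions, so they meet at most $\eta m$ of the $k$-blocks. Readings of the other $k$-blocks have the same joint law as in the first auxiliary experiment. Unless more than $2\eta m$ of these are wrong, the outer decoder succeeds. This proves \eqref{eq:E0}.

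For \eqref{eq:E1}, consider a \emph{modified duel} in which $F_{x_i,\hat x_i^{k'}}$ is measured at each test position, with outcome $f_i$. Given all block readings, the actual and modified duels measure the same observable wherever the $k$-block was read correctly. We can therefore couple them so that $f_i^{k,k'}=f_i$ at all these positions.

Extend each auxiliary experiment by drawing $r$ of its spared positions independently and uniformly. A given $r$-tuple of positions in distinct blocks is drawn with probability $(aN)^{-r}=n^{-r}$, exactly as in Bob's first step. Given this tuple, the other spared positions are independent and uniform in their cells. Hence, on the event of no abort, the law of the readings of the tested $k$-blocks is dominated by the law of the sample from the first experiment. In the same way, the law of the pairs $(\hat x_i^{k'},f_i)$ in the modified duel is dominated by that of the sample from the second experiment. Also, the true inputs at the test positions are i.i.d.\ with law $P$.

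By Hoeffding's inequality, the probability that there is no abort and one of the following statements is false is at most the right side of \eqref{eq:E1}:
\begin{enumerate}
\item[(i)] at most $3\eta r$ of the tested $k$-blocks are read wrongly;
\item[(ii)] the mean of $v(x_i)$ over the tests is at least $\bar v-\gamma/8$;
\item[(iii)] the mean of $f_i-v(\hat x_i^{k'})$ over the tests is at least $-\mu\Lambda-\gamma/4$.
\end{enumerate}
Suppose that all three hold. By (i), (ii) and \eqref{eq:eta}, the mean of $v(\hat x_i^k)$ is at least $\bar v-\gamma/8-6\eta v_*\ge\bar v-\gamma/4$, so $k$ is balanced. If $k'$ is also balanced, then (iii) shows that the mean of $f_i$ is at least $\bar v-\mu\Lambda-\gamma/2=\gamma/2$. By (i), the mean of $f_i^{k,k'}$ is then at least $\gamma/2-6\eta>0$. In either case $k$ beats $k'$, which proves \eqref{eq:E1}.

\textbf{Averaging over the Key:} Write the probability of $E_{k,0}\cup\bigcup_{k'<k}E_{k,k'}$ as $\tr\sigma\Phi_k$, where $0\le\Phi_k\le\Id$ on $\Ac_n$. For large $n$ we have $3Ke^{-c_1r}\le1/K$. Thus \eqref{eq:E0} and \eqref{eq:E1} give
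\[
\Phi_k\le Y_k+\Id/K,\qquad Y_k:=KA_k+\sum_{k'<k}B_{k,k'} .
\]
The operator $Y_k$ is determined by $\pi_1,\dots,\pi_k$. By \eqref{eq:mean}, Lemma~\ref{lem:few} applies with $\nu=2K2^{-c_0n}$ and $D\le d^n$. With the order of the keys reversed, it also applies to the events $\bigcup_{k'>k}E_{k,k'}$.

Choose a constant $L$ such that $(K^2\nu)^L\le(2d|\Xc|)^{-n}$ for large $n$. There are at most $|\Xc|^n$ messages. With probability at least $1-2e\,2^{-n}$, the conclusion of the lemma therefore holds for all messages and both orders. If \eqref{eq:abort} holds as well, then for every message and every admissible $\sigma$, Bob fails to recover the message and the key with probability at most
\[
\frac1K+2\cdot\frac{2L+4}{K}=O(n^{-1/6}).
\]
The claims about complexity follow from the description of the scheme, since the inner code and the observables do not depend on $n$.
\end{IEEEproof}

It remains to show that the two bounds meet. Let $\Lambda^*=\max\{\Lambda_0(P):g(P)\le\Gamma\}$.

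\begin{theorem}\label{thm:cap}
Under each of the three conventions, $C=0$ if $\Lambda>\Lambda^*$, and
\begin{equation}\label{eq:cap}
C=\max_{P:\ g(P)\le\Gamma,\ \Lambda_0(P)\ge\Lambda}\ \ \min_{\xi:\ \tr\xi H\le\Lambda}\chi(P,\xi)
\qquad\text{if }\Lambda<\Lambda^* .
\end{equation}
\end{theorem}

\begin{IEEEproof}
Theorem~\ref{thm:upper} gives the upper bounds. For $\Lambda<\Lambda^*$, let $P$ attain the maximum in \eqref{eq:cap} and let $P'$ attain $\Lambda^*$. By concavity, $P_\epsilon=(1-\epsilon)P+\epsilon P'$ satisfies $\Lambda_0(P_\epsilon)>\Lambda$ and $g(P_\epsilon)\le\Gamma$. Moreover $I(P_\epsilon)\to I(P)$ as $\epsilon\to0$. Theorem~\ref{thm:lower} thus achieves \eqref{eq:cap} with maximal error. Regarding the key as part of the message gives a deterministic encoder with the same bound on the average error.
\end{IEEEproof}

The attacks in Theorem~\ref{thm:upper} are, up to vanishing error, mixtures of product states. Entanglement across channel uses therefore does not help the jammer to lower the capacity. At $\Lambda=\Lambda^*$ our argument gives only the upper bound. The classical theorem of~\cite{CN} has the same exception.

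\section{Classical Jammer}

Suppose now that the jammer chooses letters $s_i$ from a finite set, subject to $\sum_il(s_i)\le n\Lambda$, where $l\ge0$ has minimum $0$. Bob receives $\bigotimes_i\rho_{x_i,s_i}$. This is the special case
\[
W_x(\xi)=\sum_s\langle s|\xi|s\rangle\,\rho_{x,s},\qquad H=\sum_sl(s)|s\rangle\langle s| .
\]
Only the diagonal of the jammer's state matters. Theorem~\ref{thm:cap} thus extends the result of~\cite{AB} to constrained channels as follows.

\begin{corollary}\label{cor:cq}
The capacity of the constrained classical-quantum AVC is given by Theorem~\ref{thm:cap}, with $\xi$ ranging over distributions of the jammer's letter. Here $\Lambda_0(P)$ is the minimum of $\sum_{x,s}P(x)\tau(s|x)l(s)$ over all stochastic matrices $\tau$ satisfying
\[
\sum_s\tau(s|x')\rho_{x,s}=\sum_s\tau(s|x)\rho_{x',s}\quad\text{for all }x,x' .
\]
\end{corollary}

When the states $\rho_{x,s}$ commute, this is the formula of~\cite{CN}. In that case our contribution is the efficiency of the code. The next result needs neither the additive structure of~\cite{GS} nor the strengthened condition of~\cite{DJLSZ}.

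\begin{corollary}
For every finite classical AVC with $\Lambda<\Lambda^*$, every rate below capacity is achieved with average error $O(n^{-1/6})$ by a deterministic encoder and decoder that run in polynomial time. The code has a description of polynomial size, which can be generated in randomized polynomial time with success probability $1-o(1)$.
\end{corollary}

\begin{IEEEproof}
All measurements in Theorem~\ref{thm:lower} may be taken diagonal. The constants describing them may be taken rational, since the inequalities they must satisfy can be arranged to be strict. The decoder is then a randomized polynomial-time algorithm.

Run it $O(n)$ times on the same output, using independent coins stored in the description of the code, and take a majority vote. By Hoeffding's inequality and a union bound over outputs, the stored coins have the following property with probability $1-o(1)$: for every output on which some answer has probability above $2/3$, the vote returns that answer. By Markov's inequality, the error increases by a factor of at most three.
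\end{IEEEproof}

We end with a noncommutative version of the adder channel. Let $x,s\in\{0,1\}$, $g(x)=x$, $l(s)=s$ and $\Gamma\le1$. Put $\rho_{x,s}=\varphi_{x+s}$, where $\varphi_0,\varphi_1,\varphi_2$ are distinct pure states, not necessarily orthogonal. Their density operators are linearly independent, so the only symmetrizer is $s=x$. Writing $p=P(1)$, we obtain $\Lambda_0(P)=p$ and $\Lambda^*=\Gamma$. Corollary~\ref{cor:cq} gives $C=0$ for $\Lambda>\Gamma$, and
\[
C=\max_{\Lambda\le p\le\Gamma}\ \min_{0\le q\le\Lambda}\chi(p,q)\qquad\text{for }\Lambda<\Gamma ,
\]
where $q$ is the probability that $s=1$.

By linear independence, $\chi(p,q)>0$ for all $q$ whenever $0<p<1$. For $\Gamma=1$ and $1/2\le\Lambda<1$ it follows that $0<C\le h(\Lambda)$, where $h$ is the binary entropy. Hence $C\to0$ as $\Lambda\to1$. With shared randomness, the rate $\min_{0\le q\le1}\chi(1/2,q)>0$ is achievable for every $\Lambda$~\cite{AB}. For $\Lambda$ near $1$, the capacity therefore lies strictly between zero and its value with shared randomness, as in the classical case.

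\section{Conclusions}

We have determined the capacity of a jammed channel with classical input and quantum output, under cost constraints and without shared randomness, for all but one value of the jammer's budget. The formula is single-letter even when the jammer uses entanglement. It is achieved by superimposing a key on the data and identifying that key through local duels that disturb a vanishing fraction of the outputs. The same scheme gives polynomial-time capacity-achieving codes for classical AVCs. Questions left open include 1) the critical budget $\Lambda=\Lambda^*$, 2) exponentially small error at rates near capacity, 3) a deterministic construction of the permutations, and 4) infinite-dimensional models such as the bosonic AVC~\cite{NS}.

\end{document}
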